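# BOHR'S EQUATIONS AND THE TWO-BODY DIRAC INTERACTION

Claude

*Autonomous unpublished manuscript*

*BOUNDS ON THE ENERGY LEVELS WHEN BOTH BODIES MOVE*

## Abstract

Bell, Cullerne and Diaz obtained Bohr's relativistic equations from the Dirac equation for one body in the field of another held at rest, and matched the energies to a subset of the Dirac levels. Here both bodies are Dirac particles of finite mass, with Coulomb coupling $\nu$. We prove that Bohr's $n$th level, computed with recoil, is a lower bound for the bound states of total angular momentum $n$, for all masses and all $\nu<2n$. For $\nu\le n/2$ the lowest such state exceeds Bohr's level by between $1/12$ and $4$ times $\mu^2\nu^4/(Mn^5)$, where $\mu$ is the reduced mass and $M$ the total mass. We also prove that, for $\nu<n$, every level is bounded below by the corresponding fine-structure level of a fixed nucleus and tends to it as one mass becomes infinite.

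## 1. INTRODUCTION

### 1.1 Note on nomenclature

We set $\hbar=c=1$. The masses are $0<m_1\le m_2$, and

$$M=m_1+m_2,\qquad \delta=m_2-m_1,\qquad \mu=m_1m_2/M .$$

The strength of the attraction is $\nu>0$. A superscript $(i)$ shows on which body a matrix acts. We write $\boldsymbol\alpha=\rho_x\boldsymbol\sigma$ and $\beta=\rho_z$, where the Pauli matrices $\rho$ act on the upper ($+$) and lower ($-$) halves of a bispinor, and we put $\epsilon=-i\rho_y$. The $L^2$ product and norm are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$, and the pointwise product is $u^\dagger v$. A *test function* is smooth with compact support in $0<r<\infty$.

### 1.2 Summary

Bell et al. [1] model the two-body interaction with one body as a fixed source. They recover Bohr's equations [2], whose energies $m_1\sqrt{1-\nu^2/n^2}$ are the Dirac levels of the circular states. Recoil, the spin of the second body and the fine structure lie outside that calculation. We include all three by using Breit's operator [3] with Coulomb interaction, at zero total momentum:

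$$H=(\boldsymbol\alpha^{(1)}-\boldsymbol\alpha^{(2)})\cdot\mathbf p+m_1\beta^{(1)}+m_2\beta^{(2)}-\frac{\nu}{r}\qquad\text{on }L^2(\mathbb R^3;\mathbb C^{16}). \tag{1.2.A}$$

Let $H_J$ be the part with total angular momentum $J$ and one fixed value of $J_3$, and put $n=\max(J,1)$. Its domain consists of the states of *finite potential energy*: $\psi$, $r^{-1/2}\psi$ and $H\psi$ are square integrable, with $H\psi$ taken as a distribution on $r>0$. The free operator has the spectral gap $(\delta,M)$, and by bound states we mean eigenstates in this gap. We write $E_J$ for the infimum of the spectrum of $H_J$ in $(\delta,\infty)$.

Bohr's equations for two bodies circling each other with momentum $p$ at separation $R$ are

$$p\,(v_1+v_2)=\frac{\nu}{R},\qquad pR=n,\qquad v_i=\frac{p}{\sqrt{m_i^2+p^2}} . \tag{1.2.B}$$

They have exactly one solution when $\nu<2n$. Its energy is

$$B_n=m_1\sqrt{1-v_1^2}+m_2\sqrt{1-v_2^2}. \tag{1.2.C}$$

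For $m_2=\infty$ they reduce to equations (3.1.J) and (3.2.C) of [1].

**Theorem 1.** *Let $\nu<2n$. Then $H_J$ is self-adjoint and $E_J\ge B_n$. If $J=n\ge1$ and $\Delta_n=\mu^2\nu^4/(Mn^5)$, then*

$$E_n\ge B_n+\tfrac1{12}\Delta_n . \tag{1.2.D}$$

*If in addition $\nu\le n/2$, then*

$$E_n\le B_n+4\Delta_n . \tag{1.2.E}$$

For the second theorem, let $e_1\le e_2\le\dots$ list the Sommerfeld levels

$$m_1\left[1+\frac{\nu^2}{\big(n_r+\sqrt{\kappa^2-\nu^2}\,\big)^2}\right]^{-1/2}. \tag{1.2.F}$$

Here $\kappa$ runs over the non-zero numbers among $\pm J$ and $\pm(J+1)$. The integer $n_r$ runs from $0$ if $\kappa>0$ and from $1$ if $\kappa<0$.

**Theorem 2.** *Let $\nu<n$. The spectrum of $H_J$ in $(\delta,M)$ is an infinite sequence of eigenvalues $\lambda_1\le\lambda_2\le\dots$, repeated according to multiplicity and tending to $M$. For every $k$,*

$$\lambda_k\ge m_2+e_k,\qquad \lim_{m_2\to\infty}(\lambda_k-m_2)=e_k . \tag{1.2.G}$$

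*The difference is $O(1/m_2)$ if $\nu^2<n^2-\frac14$.*

The levels of (1.2.A) and related equations have been studied by expansion in $\nu$ [4, 5], numerically [6, 7, 8] and with trial spinors [9]. The closest rigorous work we know is that of Deckert and Oelker [10], who construct a self-adjoint extension of finite potential energy for couplings below $2/\pi$. For a fixed nucleus of arbitrary shape, Ammari and Qiu [11] prove that Bohr's ground level is a lower bound. We know of no earlier proof of bounds like those above for two moving Dirac particles.

We count levels by a min-max principle of the type due to Talman [12] and developed in [13, 14]. The version we need is proved below. The use of $\boldsymbol\sigma\cdot\hat{\mathbf x}$ and $1+\boldsymbol\sigma\cdot\mathbf L$ in sharp estimates is known from the one-body problem [15], as is the passage from weighted estimates to self-adjointness [16]. Talman's splitting into upper and lower components fails for two bodies, because the components other than $(++)$ are coupled to each other by the kinetic energy. The new step is an explicit pair of complementary subspaces on which the radial derivative drops out of the energy.

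## 2. THE EQUATIONS IN THE REST FRAME

### 2.1 Preliminaries

Put $s=v_1+v_2$ and $\omega_i=\sqrt{m_i^2+p^2}$. As $p$ runs from $0$ to $\infty$, $s$ increases from $0$ to $2$. We may therefore regard $p$, $v_i$ and

$$B(s)=\omega_1+\omega_2-ps=\sum_i m_i\sqrt{1-v_i^2} \tag{2.1.A}$$

as functions of $s$. Bohr's equations say that $s=\nu/n$, so $B_n=B(\nu/n)$. Since $d\omega_i/dp=v_i$ and $m_1/m_2\le\omega_1/\omega_2\le1$, we have

$$\frac{dB}{ds}=-p,\qquad p=\frac{s\,\omega_1\omega_2}{\omega_1+\omega_2}\ge\mu s,\qquad v_1v_2=\frac{s^2\omega_1\omega_2}{(\omega_1+\omega_2)^2}\ge\frac{\mu s^2}{M}. \tag{2.1.B}$$

We call the angles $\theta_i\in(0,\pi/2)$ with $\sin\theta_i=v_i$ *the Bohr angles* for $s$. They satisfy $m_i\sin\theta_i=p\cos\theta_i$.

### 2.2 Separation of the angles

Conjugation by $\beta^{(2)}$ reverses the sign of $\boldsymbol\alpha^{(2)}$ in (1.2.A), and we make this change. Define

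$$S_i=\boldsymbol\sigma^{(i)}\cdot\hat{\mathbf x},\quad K_i=1+\boldsymbol\sigma^{(i)}\cdot\mathbf L,\quad Z=S_1S_2,\quad \tau=\tfrac12(\boldsymbol\sigma^{(1)}\cdot\boldsymbol\sigma^{(2)}-Z),\quad A_i=K_i+\tau .$$

After the usual factor $1/r$ is removed from the wave function, $\boldsymbol\sigma^{(i)}\cdot\mathbf p=-iS_i(\partial_r-K_i/r)$, and $S_iK_i=-K_iS_i$ [17].

The operator $\tau$ contains only spin components transverse to $\hat{\mathbf x}$, so it anticommutes with $S_1$ and $S_2$. Substituting $\mathbf L=\mathbf J-\frac12(\boldsymbol\sigma^{(1)}+\boldsymbol\sigma^{(2)})$ gives

$$A_1=\boldsymbol\sigma^{(1)}\cdot\mathbf J-\tfrac12(1+Z).$$

Hence $A_1$ commutes with $S_2$. It anticommutes with $S_1$, and therefore with $Z$. The same holds with the bodies exchanged.

Let $U_i=\operatorname{diag}(1,-iS_i)$ act on the upper and lower halves for body $i$. Conjugation by $U_i$ turns $\boldsymbol\alpha^{(i)}\cdot\mathbf p$ into $\epsilon^{(i)}\partial_r-\rho_x^{(i)}K_i/r$. Conjugation by $U_2$ turns $K_1$ into $A_1-\tau\rho_z^{(2)}$, and likewise with the bodies exchanged. Thus $H$ is unitarily equivalent to

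$$\Gamma\partial_r+\frac{\mathcal K-\nu}{r}+m_1\rho_z^{(1)}+m_2\rho_z^{(2)}, \tag{2.2.A}$$

where

$$\Gamma=\epsilon^{(1)}+\epsilon^{(2)},\qquad \mathcal K=-\rho_x^{(1)}(A_1-\tau\rho_z^{(2)})-\rho_x^{(2)}(A_2-\tau\rho_z^{(1)}).$$

For fixed $J$ and $J_3$, the spin-angle functions split by orbital parity into two invariant *blocks*. We label the block with orbital angular momentum $l=J\pm1$ by $\eta=1$, and the block with $l=J$ by $\eta=-1$. Put $j=\sqrt{J(J+1)}$.

Let $J\ge1$. Each block is then two-dimensional. By addition of angular momenta, $K_1$ has eigenvalues $J$ and $-(J+1)$ for $\eta=1$, and eigenvalues $J+1$ and $-J$ for $\eta=-1$. If $Z$ were scalar on a block, $A_1$ would vanish there and $K_1=-\tau$ would have norm at most $1$, which is impossible. So $Z$ takes both values $\pm1$, and the $A_i$ are off-diagonal in its eigenbasis.

On spin triplets $\tau=\frac12(1-Z)$. On the singlet $Z=\tau=-1$.

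* The block $\eta=1$ consists of triplets. Exchange of the spins is the identity on it, so $A_2=A_1$.
* The block $\eta=-1$ contains a triplet and a singlet. Exchange of the spins equals $Z$ on it, so $A_2=-A_1$.

In both cases $\det K_1=-j^2$ fixes the modulus of the off-diagonal entry. With a choice of phase,

$$\tau=\eta\Pi,\quad A_1=\eta A_2=-jX,\qquad \Pi=\begin{pmatrix}0&0\\0&1\end{pmatrix},\quad X=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

For $J=0$ each block is one-dimensional, $A_i=0$ and $\tau=-K_1=\eta$. The same formulae then hold with $j=0$ and $\Pi=1$. In every block, therefore,

$$\mathcal K=jX\big(\rho_x^{(1)}+\eta\rho_x^{(2)}\big)+\eta\Pi\big(\rho_x^{(1)}\rho_z^{(2)}+\rho_z^{(1)}\rho_x^{(2)}\big),\qquad K_1=-jX-\eta\Pi. \tag{2.2.B}$$

It suffices to work in one block, and we write $H$ for (2.2.A) in that block.

### 2.3 The energy form

A wave function has four parts $\psi_{++},\psi_{+-},\psi_{-+},\psi_{--}$, the first sign referring to body 1. Each takes values in $\mathbb C^2$, or in $\mathbb C$ if $J=0$. Put

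$$u=\frac{\psi_{++}+\psi_{--}}{\sqrt2},\quad a=\frac{\psi_{++}-\psi_{--}}{\sqrt2},\quad b=\frac{\psi_{-+}+\psi_{+-}}{\sqrt2},\quad w=\frac{\psi_{-+}-\psi_{+-}}{\sqrt2}. \tag{2.3.A}$$

For a test function, equations (2.2.A) and (2.2.B) give

$$\begin{aligned}\Phi_E(\psi):=\langle\psi,(H-E)\psi\rangle=\int\Big\{&4\operatorname{Re}b^\dagger\Big(a'+\frac{\eta\Pi a}{r}\Big)+2M\operatorname{Re}u^\dagger a+2\delta\operatorname{Re}w^\dagger b\\&+\frac{4j}{r}\operatorname{Re}C-\Big(E+\frac\nu r\Big)|\psi|^2\Big\}\,dr,\end{aligned} \tag{2.3.B}$$

where $C=u^\dagger Xb$ for $\eta=1$ and $C=w^\dagger Xa$ for $\eta=-1$.

## 3. REMOVING THE RADIAL MOTION

### 3.1 The negative subspace

Let $\mathcal N(r)$ be the space of vectors with $u$, $b$, $w$ arbitrary and

$$a=-\frac{2j}{Mr}Xb\quad(\eta=1),\qquad a=0\quad(\eta=-1). \tag{3.1.A}$$

We claim that every test function with $y(r)\in\mathcal N(r)$ satisfies

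$$\Phi_E(y)=-\int\Big\{\Big(E+\frac\nu r\Big)|y|^2-\delta|y_{-+}|^2+\delta|y_{+-}|^2\Big\}\,dr . \tag{3.1.B}$$

When $a=0$ this follows at once from (2.3.B), since $2\operatorname{Re}w^\dagger b=|y_{-+}|^2-|y_{+-}|^2$.

Otherwise write $a=\phi Xb$ with $\phi=-2j/(Mr)$. The terms $2M\operatorname{Re}u^\dagger a$ and $(4j/r)\operatorname{Re}C$ cancel. Integration by parts and the identity $\Pi X+X\Pi=X$ turn the first term of (2.3.B) into

$$2\int\Big(\phi'+\frac\phi r\Big)\,b^\dagger Xb\,dr=0 .$$

This proves (3.1.B).

### 3.2 The Bohr subspace

Take any angles $\theta_1,\theta_2\in[0,\pi/2)$, not both zero, and put

$$s=\sin\theta_1+\sin\theta_2,\qquad \chi_0=\sin(\theta_1+\theta_2)\le s,\qquad E_+=m_1\cos\theta_1+m_2\cos\theta_2 .$$

The vector $|\theta\rangle=(\cos\frac\theta2,\sin\frac\theta2)$ satisfies

$$\langle\theta|\rho_x|\theta\rangle=\sin\theta,\qquad\langle\theta|\rho_z|\theta\rangle=\cos\theta,\qquad\langle\theta|\rho_x|{-\theta}\rangle=0 . \tag{3.2.A}$$

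*The case $J\ge1$.* Put $\chi=\sin(\theta_1+\eta\theta_2)$, so that $|\chi|\le\chi_0$. The matrix $T=jsX+\eta\chi\Pi$ has the eigenvalues $\eta\chi/2\pm\sqrt{j^2s^2+\chi^2/4}$, one of each sign. Let $\xi_\pm$ be corresponding real unit eigenvectors. We call the span $\mathcal P$ of the orthonormal vectors

$$G_\pm=|{\pm\theta_1}\rangle\otimes|{\pm\eta\theta_2}\rangle\otimes\xi_\pm \tag{3.2.B}$$

*the Bohr subspace*.

The matrix elements of $\Gamma$ and of the mass term between $G_+$ and $G_-$ vanish because $\xi_+\perp\xi_-$. That of $\mathcal K$ vanishes by the last of (3.2.A), since each term of $\mathcal K$ contains a factor $\rho_x$. On the diagonal, $\Gamma$ gives $0$, being real and antisymmetric. The mass term gives $E_+$, and $\mathcal K$ gives $\pm\xi_\pm^\dagger T\xi_\pm$.

The smaller of these last two numbers is $\sqrt{j^2s^2+\chi^2/4}-|\chi|/2$. This is a convex function of $|\chi|$, with value $ns$ and slope $-n/(2n+1)$ at $|\chi|=s$. It is therefore at least

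$$k_J=ns+\frac{n}{2n+1}(s-\chi_0). \tag{3.2.C}$$

*The case $J=0$.* Let $D$ reverse the sign of the $(--)$ component, and let $\mathcal P$ be spanned by $G=D\big(|\eta\theta_1\rangle\otimes|\eta\theta_2\rangle\big)$. We have $D\mathcal KD=\eta(\rho_x^{(1)}+\rho_x^{(2)})$, and $D$ commutes with the mass term. So $\Gamma$, the mass term and $\mathcal K$ have the expectations $0$, $E_+$ and $k_0:=s$.

In both cases $k_J\ge ns$, and every test function $z$ with values in $\mathcal P$ satisfies

$$\Phi_E(z)\ge\int\Big(E_+-E+\frac{k_J-\nu}{r}\Big)|z|^2\,dr . \tag{3.2.D}$$

*The subspaces are complementary.* The dimensions of $\mathcal P$ and $\mathcal N(r)$ are $2$ and $6$, or $1$ and $3$ if $J=0$. It remains to show that they meet only in zero.

For $J=0$, the vector $G$ has $\sqrt2\,a=\cos\frac12(\theta_1-\theta_2)\ne0$.

For $J\ge1$, put $\vartheta=\frac12(\theta_1+\eta\theta_2)$ and $\Sigma=\operatorname{sgn}T$. The vector $c_+G_++c_-G_-$ has

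$$\sqrt2\,a=\cos\vartheta\;\zeta,\qquad\sqrt2\,b=\sin\vartheta\;\Sigma\zeta,\qquad\zeta=c_+\xi_++c_-\xi_- .$$

Since $\cos\vartheta>0$, this settles $\eta=-1$. For $\eta=1$ we have $\sin\vartheta\ge0$, and $X\Sigma+\Sigma X$ is a positive multiple of the identity. Hence $\operatorname{Re}\zeta^\dagger\big(a+2jXb/(Mr)\big)>0$ for $\zeta\neq0$, which excludes (3.1.A).

Every test function is thus uniquely a sum $z+y$ of test functions with $z(r)\in\mathcal P$ and $y(r)\in\mathcal N(r)$.

### 3.3 Counting the levels

Let $\mathcal V$ and $\mathcal V^*$ be the mutually dual $L^2$ spaces with weights $1+1/r$ and $(1+1/r)^{-1}$. Put

$$\mathcal Q=\{\psi\in\mathcal V:\Gamma\psi'\in\mathcal V^*\},$$

with its natural norm. Then $H$ maps $\mathcal Q$ boundedly into $\mathcal V^*$, and $\mathcal Q$ contains the domain of $H$.

Test functions are dense in $\mathcal Q$. A smooth cut-off at $r\sim\ell$ adds a term to $\Gamma\psi'$. As $\ell\to0$, its squared $\mathcal V^*$ norm is at most a constant times $\int_0^{2\ell}|\psi|^2r^{-1}dr$, which tends to zero. As $\ell\to\infty$, its norm is $O(1/\ell)$. After both cut-offs we mollify. It follows that $H$ is symmetric on its domain and that $\Phi_E$ extends to $\mathcal Q$.

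For $E>\delta$ and $x\in\mathcal Q$ define

$$q_E(x)=\sup_y\Phi_E(x+y), \tag{3.3.A}$$

where $y$ runs over test functions with $y(r)\in\mathcal N(r)$. The integrand of (3.1.B) is positive definite and contains no derivatives, so the supremum can be computed at each $r$ separately. This has three consequences.

* The form $q_E$ is a bounded quadratic form on $\mathcal Q$, and is additive on functions with disjoint supports.
* For a test function $x$, the supremum is attained at a test function $y$ depending linearly on $x$. This $y$ is characterised by $(H-E)(x+y)\perp\mathcal N(r)$ for all $r$.
* With $g=(H-E)x$,

$$q_E(x)\le\Phi_E(x)+\int\left\{\frac{|g_{-+}|^2}{E-\delta+\nu/r}+\frac{|g_{++}|^2+|g_{+-}|^2+|g_{--}|^2}{E+\nu/r}\right\}dr . \tag{3.3.B}$$

**Lemma.** *Suppose the angles satisfy $k_J>\nu$ and $E_+>\delta$.*

*(a) $H$ is self-adjoint and has no spectrum in $(\delta,E_+)$.*

*(b) For $E>\delta$, the dimension $N(E)$ of the spectral subspace of $H$ for $(\delta,E)$ is the supremum of the dimensions of subspaces of $\mathcal Q$ on which $q_E$ is negative definite. Subspaces of test functions suffice.*

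*Proof of (a).* Let $\delta<E<E_+$ and split a test function as $\psi=z+y$. By (3.1.B) and (3.2.D) there is $c>0$ with

$$\operatorname{Re}\langle z-y,(H-E)\psi\rangle=\Phi_E(z)-\Phi_E(y)\ge c\big(\|z\|_{\mathcal V}^2+\|y\|_{\mathcal V}^2\big).$$

Therefore

$$\|\psi\|_{\mathcal V}\le\|z\|_{\mathcal V}+\|y\|_{\mathcal V}\le\frac2c\,\|(H-E)\psi\|_{\mathcal V^*}. \tag{3.3.C}$$

Given $f\in L^2$, the functional $(H-E)\psi\mapsto\langle f,\psi\rangle$ is thus bounded in the norm of $\mathcal V^*$. By duality there is $\varphi\in\mathcal V$ with $(H-E)\varphi=f$ as distributions. This $\varphi$ lies in the domain of $H$. So the symmetric operator $H-E$ is onto. It is therefore self-adjoint, with a bounded inverse.

*Proof of (b).* Let $x\ne0$ lie in the spectral subspace for $(\delta,E)$. By (3.3.B),

$$q_E(x)\le-\langle x,(E-H)x\rangle+\frac{\|(E-H)x\|^2}{E-\delta}<0 .$$

So the supremum is at least $N(E)$. By density and continuity, a finite-dimensional negative subspace can be replaced by one consisting of test functions.

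Conversely, suppose $q_E$ is negative definite on a space of test functions of dimension greater than $N(E)$. Add to each element its maximiser $y$. This map is linear and injective. Its image therefore contains an $x$ orthogonal to the spectral subspace for $(\delta,E)$, with $\Phi_E(x)<0$ and $f:=(H-E)x\perp\mathcal N(r)$ for all $r$.

Fix $E'$ with $\delta<E'<\min(E,E_+)$. We have $q_{E'}\ge0$ on test functions, because $y$ may be chosen to move the function into $\mathcal P$, where (3.2.D) applies. By continuity $q_{E'}\ge0$ on $\mathcal Q$. For $\varphi=(H-E')^{-1}f$ the supremum in (3.3.A) is attained at $y=0$. Hence

$$\langle f,(H-E')^{-1}f\rangle=q_{E'}(\varphi)\ge0 .$$

The spectral measure of $x$ is carried by $\lambda\le\delta$ and $\lambda\ge E$. There $\lambda-E\ge(\lambda-E)^2/(\lambda-E')$. It follows that $\Phi_E(x)\ge\langle f,(H-E')^{-1}f\rangle\ge0$, a contradiction. ∎

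The same proof applies to the compression of $H$ to any constant subspace $Y\supset\mathcal P$, with $\mathcal N(r)\cap Y$ in place of $\mathcal N(r)$.

## 4. PROPERTIES OF THE TWO-BODY LEVELS

### 4.1 The lower bound

Let $\nu<2n$. For equal masses $\delta=0$, so any angles with $ns>\nu$ meet the conditions of the Lemma, and $H$ is self-adjoint. A change of masses is a bounded perturbation and leaves the domain unchanged. Thus $H$ is self-adjoint for all masses.

Now take the Bohr angles for some $s\in(0,2)$, so that $E_+=B(s)$. Then

$$k_J>\nu\quad\Longrightarrow\quad E_J\ge B(s). \tag{4.1.A}$$

This is part (a) of the Lemma if $B(s)>\delta$, and is trivial otherwise. Since $k_J\ge ns$, letting $s$ decrease to $s_0:=\nu/n$ gives $E_J\ge B_n$.

For $J=n\ge1$ we keep the second term of (3.2.C). By (2.1.B),

$$s-\chi_0=v_1(1-\cos\theta_2)+v_2(1-\cos\theta_1)\ge\tfrac12v_1v_2s\ge\frac{\mu s^3}{2M}. \tag{4.1.B}$$

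Hence $k_J\ge ns(1+c_ns^2)$, where $c_n=\mu/((4n+2)M)\le1/24$.

Let $s_1>0$ solve $s_1(1+c_ns_1^2)=s_0$. Every $s>s_1$ is admissible in (4.1.A), so $E_n\ge B(s_1)$. Since $s_1<2$, we have $s_1\ge6s_0/7$. Using (2.1.B) and $\Delta_n=\mu^2s_0^4/(Mn)$,

$$B(s_1)-B_n=\int_{s_1}^{s_0}p\,ds\ge\mu s_1(s_0-s_1)=\mu c_ns_1^4\ge\Big(\frac67\Big)^4\frac{\Delta_n}{6}>\frac{\Delta_n}{12}.$$

This proves (1.2.D).

### 4.2 The upper bound

Let $J=n\ge1$, $\eta=1$ and $s=\nu/n\le\frac12$. Take the Bohr angles for $s$, and write $B=B_n$, $\Delta=\Delta_n$ and $t_i=\sin(\theta_i/2)$. Equations (2.2.A) and (2.2.B) can be rearranged as

$$H=\sum_i\Big(\epsilon^{(i)}\partial_r-\frac{K_1\rho_x^{(i)}+nv_i}{r}+m_i\rho_z^{(i)}\Big)+\frac{\Pi\Lambda}{r},$$

where

$$\Lambda=-\rho_x^{(1)}(1-\rho_z^{(2)})-\rho_x^{(2)}(1-\rho_z^{(1)}).$$

*The trial state.* Let $\xi$ be a unit vector with $K_1\xi=n\xi$. From (2.2.B), $|\Pi\xi|^2=n/(2n+1)$. We take

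$$x=f(r)\,|{-\theta_1}\rangle\otimes|{-\theta_2}\rangle\otimes\xi,\qquad f\propto r^\gamma e^{-pr\cos\theta_1},\qquad\gamma=n\cos\theta_1, \tag{4.2.A}$$

with $\|f\|=1$. Then $x\in\mathcal Q$, and elementary integrals give

$$\int\frac{f^2}{r}\,dr=\frac pn,\qquad\int\frac{f^2}{r^2}\,dr=\frac{p^2}{n^2}\,\frac{2\gamma}{2\gamma-1},\qquad\int\Big(\frac nr-p\Big)^2f^2\,dr=\frac{p^2}{2\gamma-1}. \tag{4.2.B}$$

Put $|\perp_i\rangle=(t_i,\cos\frac{\theta_i}2)$. Direct multiplication, using $m_i\sin\theta_i=p\cos\theta_i$, shows that

$$\Big(\epsilon\partial_r-\frac{n\rho_x+nv_i}{r}+m_i\rho_z-m_i\cos\theta_i\Big)f|{-\theta_i}\rangle=\Big(f'-\cos\theta_i\Big(\frac nr-p\Big)f\Big)|\perp_i\rangle .$$

The right-hand side vanishes for $i=1$. Therefore $g:=(H-B)x=g_1+g_2$, where

$$g_1=(\cos\theta_1-\cos\theta_2)\Big(\frac nr-p\Big)f\,|{-\theta_1}\rangle\otimes|\perp_2\rangle\otimes\xi,\qquad g_2=\frac fr\,V\otimes\Pi\xi . \tag{4.2.C}$$

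Here $V=\Lambda\big(|{-\theta_1}\rangle\otimes|{-\theta_2}\rangle\big)$ has the components

$$V_{++}=0,\qquad V_{+-}=V_{-+}=-2t_1t_2,\qquad V_{--}=2\sin\tfrac12(\theta_1+\theta_2).$$

*Estimates.* Since $v_i\le\frac12$, we have $\cos\theta_i\ge\sqrt3/2$ and $m_i\le\omega_i\le2m_i/\sqrt3$. With (2.1.B) this gives

$$p\le\frac{2\mu s}{\sqrt3},\qquad v_1v_2\le\frac{2\mu s^2}{\sqrt3\,M},\qquad1-\cos\theta_i=2t_i^2\le0.54\,v_i^2,$$

$$2\gamma-1\ge0.73\,n,\qquad\frac{2\gamma}{2\gamma-1}\le2.37 .$$

The Cauchy–Schwarz inequality gives $\omega_1-ps\ge m_1\sqrt{1-s^2}$. So $B\ge m_2+m_1\sqrt3/2$ by (2.1.A), and in particular

$$B\ge\frac{\sqrt3}{2}M,\qquad B-\delta\ge\mu . \tag{4.2.D}$$

The Lemma therefore applies, with the Bohr angles for a slightly larger $s$.

The term $g_1$ is pointwise orthogonal to $x$. The expectation of $\Lambda$ in $|{-\theta_1}\rangle\otimes|{-\theta_2}\rangle$ is $s-\chi_0$. By the equality in (4.1.B),

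$$\Phi_B(x)=\frac{p\,(s-\chi_0)}{2n+1}\le\frac{0.54\,p\,v_1v_2s}{2n}\le0.36\,\Delta . \tag{4.2.E}$$

Equations (4.2.B) and (4.2.C) give

$$\|g_1\|\le\frac{0.32\,sp}{\sqrt n},\qquad\Big\|\frac fr\Pi\xi\Big\|^2\le\frac{0.79\,p^2}{n},\qquad|V|^2\le8t_1^2t_2^2+4(t_1+t_2)^2\le1.09\,s^2 .$$

Thus $\|g\|\le1.25\,sp/\sqrt n$, and $\|g\|^2\le2.09\,M\Delta$.

The $(-+)$ component is much smaller. Using $t_1t_2\le0.32\,\mu s^2/M$ and $\mu s^2/M\le1/16$, we find

$$\|g_{-+}\|\le t_1t_2\Big(\|g_1\|+2\Big\|\frac fr\Pi\xi\Big\|\Big)\le\frac{2t_1t_2\,p}{\sqrt n},\qquad\|g_{-+}\|^2\le0.035\,\mu\Delta .$$

Introduce the norm $\|\psi\|_*^2=\|\psi\|^2/B+\|\psi_{-+}\|^2/\mu$. By (4.2.D), its square dominates the integral in (3.3.B) for every $E\ge B$. The estimates above, with $M\ge4\mu$, give

$$\|g\|_*\le1.57\sqrt\Delta,\qquad\|x\|_*^2\le\frac1B+\frac{t_1^2}{\mu}\le\frac{0.36}{\mu}.$$

Since $\Delta\le\mu/64$, we have $4\Delta\|x\|_*\le0.3\sqrt\Delta$.

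Now put $E=B+4\Delta$, so that $(H-E)x=g-4\Delta x$. Equations (3.3.B) and (4.2.E) yield

$$q_E(x)\le\big(0.36-4+1.87^2\big)\Delta<0 .$$

By part (b) of the Lemma, $H$ has spectrum in $(\delta,E)$. This proves (1.2.E) and completes the proof of Theorem 1. ∎

### 4.3 Fine structure

Let $\nu<n$, and let $Y$ be the subspace $\psi_{+-}=\psi_{--}=0$, that is, $u=a$ and $w=b$. The compression of $H$ to $Y$ is $m_2+h$, where

$$h=\epsilon\partial_r-\frac{K_1\rho_x+\nu}{r}+m_1\rho_z . \tag{4.3.A}$$

Each eigenvalue $\kappa$ of $K_1$ gives the radial Dirac operator for a fixed nucleus. We use its classical solution [17, §7.4]. For $\nu<|\kappa|$ and finite potential energy, the spectrum in $(-m_1,m_1)$ consists of the simple eigenvalues (1.2.F). The components of the eigenfunctions are $r^{\sqrt{\kappa^2-\nu^2}}$ times a polynomial times a decaying exponential.

The two blocks together supply exactly the values of $\kappa$ in Theorem 2. It is therefore enough to prove the theorem in one block, with $e_k$ the eigenvalues of $h$.

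Choose $\theta_2=0$ and $\sin\theta_1>\nu/n$. Then $\mathcal P\subset Y$, $k_J>\nu$ and $E_+>\delta$. So the Lemma applies both to $H$ and to $m_2+h$.

*Lower bound.* Suppose $q_E$ is negative definite on a space of test functions. In each function replace $u$ by $a$ and $w$ by $b$. The change lies in $\mathcal N(r)$, so $q_E$ is unaltered and the map is injective. The new functions take values in $Y$. On them the form (3.3.A) for $m_2+h$ is at most $q_E$, since its supremum runs over fewer $y$.

Hence $N(E)$ is at most the number of $k$ with $m_2+e_k<E$, for every $E<M$. The spectrum in $(\delta,M)$ is therefore discrete, and $\lambda_k\ge m_2+e_k$.

*There are infinitely many levels.* Fix a test function with only a $(++)$ component, and dilate it by a factor $\ell$, keeping unit norm. Then $\Phi_M$ equals a negative constant times $1/\ell$, while the integral in (3.3.B) is $O(1/\ell^2)$. So $q_M<0$ for large $\ell$. Infinitely many such dilates have disjoint supports, and thus $N(M)=\infty$.

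*The limit.* Let $x$ be a unit vector in the span of the first $k$ eigenfunctions of $h$. Then $x\in\mathcal Q$ and

$$Hx=(m_2+h)x+\tilde g,$$

where $\tilde g$ is pointwise orthogonal to $Y$, is independent of $m_2$, and satisfies $|\tilde g|\le\text{const}\,(|x'|+|x|/r)$. In particular $\tilde g\in\mathcal V^*$. By dominated convergence and finite dimensionality,

$$d(m_2):=\sup_x\int\frac{|\tilde g|^2}{m_2+\nu/r}\,dr\longrightarrow0\qquad(m_2\to\infty).$$

If $\nu^2<n^2-\frac14$, then $\tilde g\in L^2$ and $d(m_2)=O(1/m_2)$.

Take $E=m_2+e$ with $e_k<e\le m_1$. Both denominators in (3.3.B) are at least $e+m_1$. Since every $e_i$ is positive,

$$q_E(x)\le-\langle x,(e-h)x\rangle+\frac{\|(e-h)x\|^2}{e+m_1}+d(m_2)\le-\frac{e-e_k}{2}+d(m_2).$$

By the Lemma, $\lambda_k\le m_2+e_k+2d(m_2)$ for all large $m_2$. This completes the proof of Theorem 2. ∎

### 4.4 Angular momentum and the range of the coupling

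Bell et al. [1] reconcile Bohr's integer angular momentum with Dirac's half-integer value by adding a geometrical phase. For two Dirac particles the values agree directly. The level enclosed by (1.2.D) and (1.2.E) has total angular momentum exactly $n$. The $(++)$ component of the trial state (4.2.A) has orbital angular momentum $n-1$, and each spin supplies a further half.

For $\nu<2$, one choice of angles serves every block when the masses are equal. The constant in (3.3.C) is then independent of $J$, so the whole operator (1.2.A) is self-adjoint on the states of finite potential energy. Unequal masses and a non-zero total momentum add only bounded terms. At each total momentum, this extends the range of attractive couplings in [10] from $2/\pi$ to $2$.

The number $2$ cannot be raised. For $J=0$, with the bounded mass term removed, the pair $(a,b)$ in (2.3.B) decouples. It is governed by twice the one-body radial operator with $|\kappa|=1$ and coupling $\nu/2$. For $\nu>2$ that operator is supercritical and has no self-adjoint realisation of finite potential energy.

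Finally, $B_n$ increases with $n$, so for $\nu<2$ the operator (1.2.A) has no spectrum in $(\delta,B_1)$. For equal masses $m$ this interval is $\big(0,\,2m\sqrt{1-\nu^2/4}\,\big)$.

## 5. CONCLUSION

The agreement between Bohr's equations and the Dirac equation found in [1] is the infinite-mass limit of an inequality that holds for two moving bodies. Bohr's level with recoil is a lower bound throughout the range $\nu<2n$ in which Bohr's orbit exists. For $\nu\le n/2$ the discrepancy is positive and of exact order $\mu^2\nu^4/(Mn^5)$, uniformly in the masses, the coupling and $n$. It disappears as one mass tends to infinity, and in that limit the two-body spectrum reproduces the whole fine structure, with multiplicities.

The constants $1/12$ and $4$ are not claimed to be optimal. The results concern the instantaneous Coulomb interaction (1.2.A). Magnetic and retardation terms, which also affect real atoms at order $\nu^4$, are not included.
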